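\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\can}{\xi_{\mathrm{can}}}
\newcommand{\Halg}{H_1^{\mathrm{alg}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PD}{\operatorname{PD}}

\title[Real algebraic contact structures on singularity links]{The Real Algebraic Overtwisted Contact Structures on Links of Surface Singularities}
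\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A contact structure on the link of a normal complex surface singularity $X$ is real algebraic if it is supported by the Milnor open book of a real polynomial map $X\to\R^2$ with an isolated critical point. We determine all overtwisted structures with this property. The condition is that half of the Euler class, read as a mod 2 cycle on the exceptional divisor, be the class of a real algebraic curve. It always holds on rational homology spheres, it fails for some structures whenever the resolution graph has a cycle, and in general it depends on the moduli of the exceptional curves. This settles a question of Karadereli and \"Ozt\"urk, and shows that the analogue of the Benedetti--Shiota conjecture is false on singular surfaces.
\end{abstract}
\maketitle

\section{Introduction}

The link $M$ of a normal complex surface singularity $(X,0)$ is called a Milnor fillable 3-manifold, and $X$ is called a Milnor filling of $M$. Each holomorphic function on $X$ with an isolated singularity gives an open book on $M$. All these open books support the same tight contact structure $\can$ \cite{CNP}.

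Real functions give many more open books. A real analytic germ $f:(X,0)\to(\R^2,0)$ satisfies the \emph{Milnor condition} if it is a submersion at all points of $X\setminus\{0\}$ near $0$. Such a germ has a Milnor open book on $M$ \cite[\S11]{M}. If $f$ is the restriction of a real polynomial map, we say that this open book and the contact structure it supports are \emph{real algebraic on $X$}.

Most work on the subject concerns $X=\C^2$. Benedetti and Shiota conjectured that every open book on $S^3$ is real algebraic \cite{BS}, and Bode realized large families \cite{Bo}. On a general $X$ the main source of examples has been the maps $f\overline g$ with $f,g$ holomorphic \cite{PS}; for the associated contact structures on Seifert homology spheres see \cite{Is}. With such maps Karadereli and \"Ozt\"urk realized the overtwisted structures on $S^3$ with $d_3>0$, up to nine possible exceptions. They asked whether all overtwisted structures on Milnor fillable 3-manifolds are real algebraic \cite[Question~1.3]{KO}. We take the Milnor filling as the ambient space and answer this question completely.

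Let $E=\bigcup E_i$ be the exceptional divisor of a good resolution of $X$ and let $\Gamma$ be its dual graph. There is a natural map $r:M\to E$, and $H_1(E;\Z)$ is free. A contact structure $\xi$ on $M$, always positive and cooriented here, determines a class $\kappa(\xi)\in H_1(E;\Z)$ by
\[
2\kappa(\xi)=r_*\PD\, e(\xi),
\]
where $e(\xi)$ is the Euler class. Each $E_i$ is a complex projective curve, and so also a compact real algebraic surface. Let $\Halg(E)\subset H_1(E;\Z/2)$ be the subgroup generated by the classes of the real algebraic curves in these surfaces. We prove

\begin{theorem}\label{main}
Let $\xi$ be an overtwisted contact structure on the link of a normal complex surface singularity $(X,0)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\xi$ is real algebraic on $X$.
\item[(ii)] $\xi$ is supported by the Milnor open book of a real analytic germ on $X$ satisfying the Milnor condition.
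\item[(iii)] The reduction of $\kappa(\xi)$ modulo 2 lies in $\Halg(E)$.
\end{enumerate}
If they hold, the polynomial $f$ in {\rm (i)} can be chosen so that the open book is given by $f/|f|$ on every sufficiently small link.
\end{theorem}

Thus the answer to the question is negative in general, and it is not determined by the topology of $X$.

\begin{corollary}\label{cases}
\begin{enumerate}
\item[(a)] If $M$ is a rational homology sphere, every overtwisted structure on $M$ is real algebraic on every Milnor filling.
\item[(b)] If $\Gamma$ has a cycle, infinitely many overtwisted structures are not real algebraic on $X$. If $b_1(M)=1$, as for the cusp singularities, then on every Milnor filling an overtwisted $\xi$ is real algebraic if and only if $e(\xi)$ is divisible by 4 modulo torsion.
\item[(c)] If $\Gamma$ is a tree, $M$ has a Milnor filling on which every overtwisted structure is real algebraic.
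\item[(d)] On the cone $x^3+y^3+z^3=\lambda xyz$ every overtwisted structure is real algebraic when $\lambda=0$. For $\lambda$ outside a countable union of real curves, this holds only for those with $e(\xi)$ divisible by 4 modulo torsion.
\end{enumerate}
\end{corollary}

The obstruction is insensitive to stabilization. Together with \cite{GG} this gives the following, which rules out even a stable version of the Benedetti--Shiota conjecture on singular surfaces.

\begin{corollary}\label{stable}
An open book on $M$, supporting $\xi$, has a common stabilization by positive and negative Hopf bands with a real algebraic open book on $X$ if and only if $\kappa(\xi)\bmod 2\in\Halg(E)$.
\end{corollary}

Our construction does not produce tight structures. It also does not control the genus of the pages, whereas the open books of \cite{KO} are planar. So we ask

\begin{question}
Which tight structures on $M$ are real algebraic on $X$? Can the open books in Theorem~\ref{main} be chosen planar?
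\end{question}

Section~\ref{sec:prelim} collects what we need on open books, plane fields and algebraic cycles. In Section~\ref{sec:obs} we prove that (iii) is necessary. The mechanism is that the boundary of an algebraically oriented chain is twice a cycle, which is known from the theory of algebraically constructible functions and chains \cite{MP,Pe}. In Section~\ref{sec:twist} we perform a Lutz twist by multiplying a holomorphic function by a real polynomial. The polynomial creates a thin tube around a real algebraic surface, in the spirit of Akbulut and King \cite{AK}. In Section~\ref{sec:sheets} we construct enough such surfaces. In Section~\ref{sec:proof} we finish the proof, following the plan of the Lutz--Martinet theorem \cite[Chapter~4]{Ge}. The estimates behind the Milnor condition are in Appendices~\ref{appA} and~\ref{appB}.

\section{Open books, plane fields and algebraic cycles}\label{sec:prelim}

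\subsection{Milnor open books}
By Artin's algebraization theorem \cite{Ar} we may take $X\subset\C^N$ to be an affine surface whose only singular point is at most the origin. A \emph{polynomial} on $X$ is a polynomial in the real and imaginary parts of the coordinates. We identify $\R^2$ with $\C$ and put
\[
\rho(p)=|p|^2,\qquad M_\varepsilon=X\cap\{\rho=\varepsilon\},\qquad X^*=X\cap\{0<\rho<\varepsilon_0\}.
\]
The constant $\varepsilon_0<1$ is decreased whenever necessary.

Let $f$ satisfy the Milnor condition and let $0<\delta\ll\varepsilon\ll1$. The boundary of $X\cap\{\rho\le\varepsilon,\ |f|\le\delta\}$ is isotopic in $X^*$ to $M_\varepsilon$. The Milnor open book is the one defined on this boundary by $f^{-1}(0)$ and $\arg f$. Milnor's arguments \cite[\S11]{M} apply here because $X^*$ is smooth.

We call a polynomial $F:(X,0)\to(\C,0)$ \emph{conical} if it has the following two properties on $X^*$.
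\begin{enumerate}
\item[(C1)] On each $M_\varepsilon$, zero is a regular value of $F$, and $\arg F$ has no critical points.
\item[(C2)] There is a constant $C$ such that at each point where $F\ne0$ some tangent vector $R$ satisfies $R\rho=\rho$, $R\arg F=0$ and $\bigl|R\log|F|\bigr|\le C$.
\end{enumerate}

\begin{lemma}\label{conical}
If $F$ is conical and $b>C$ is an integer, then $f=\rho^bF$ satisfies the Milnor condition. Its Milnor open book is the one defined by $\arg F$ on $M_\varepsilon$.
\end{lemma}

\begin{proof}
At the zeros of $f$ the rank is two by (C1). Elsewhere $d\arg f\neq0$, $R\arg f=0$ and $R\log|f|>0$, so the rank is two again. By a partition of unity there is a vector field on $X^*\setminus f^{-1}(0)$ that preserves $\arg f$ and increases both $\rho$ and $|f|$. Its flow lines carry $\{|f|=\delta,\ \rho\le\varepsilon\}$ onto $M_\varepsilon\cap\{|f|\ge\delta\}$.
\end{proof}

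We fix a generic complex linear form $g$ on $X$ and write $\theta=\arg g$. It has an isolated singularity and satisfies (C1), and its open book supports $\can$ \cite[Section~3]{CNP}.

\subsection{Plane fields and closed braids}\label{sec:plane}
A vector field is \emph{adapted} to an open book if it is positively transverse to the pages and positively tangent to the binding. Adapted fields form a convex set, which contains the Reeb field of a form defining the supported contact structure. So that structure is homotopic to a plane field transverse to any adapted field.

We recall the Pontryagin classification in the form given in \cite[Section~B]{GG}. Fix a field $V$ adapted to the open book of $g$. Let $V'$ be a generic nowhere zero vector field, positively transverse to a plane field $\xi$. The points where $V'$ is a negative multiple of $V$ form a link. The derivative of $V'$ frames this link, that is, it identifies its normal bundle with $TM/V$. Homotopy classes of plane fields correspond bijectively to cobordism classes of such framed links.

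The homology class $c(\xi)\in H_1(M;\Z)$ of the link satisfies
\begin{equation}\label{euler}
\PD\bigl(e(\xi)-e(\can)\bigr)=\pm2c(\xi).
\end{equation}
All values of $c$ occur. The group $\pi_3(S^2)=\Z$ acts transitively on the homotopy classes with a given $c$, by modifications in a ball. Each homotopy class contains exactly one overtwisted structure up to isotopy \cite{El1}.

A \emph{closed braid} is a link $\Lambda\subset M\setminus g^{-1}(0)$ on which $\theta$ has no critical points. We orient it by increasing $\theta$. If we choose $V$ tangent to $\Lambda$, the normal bundle of $\Lambda$ is $TM/V$. So $\Lambda$ is framed and defines a homotopy class $\xi_\Lambda$ with $c(\xi_\Lambda)=[\Lambda]$.

\begin{lemma}\label{writhe}
Let $S=D^2\times S^1\subset M$ be a solid torus on which $\theta$ is a positive multiple of the second coordinate. Let $\Lambda_0$ be a closed braid disjoint from $S$. For each $j\in\Z$ let $\beta_j\subset S$ be the closure of a 4-braid of exponent sum $j$. Then the classes $\xi_{\Lambda_0\cup\beta_j}$ exhaust the homotopy classes with $c=[\Lambda_0]+4[\mathrm{pt}\times S^1]$.
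\end{lemma}

\begin{proof}
Trivialize $TM/V$ on $S$ by the disk directions. Then $\beta_j$ has the blackboard framing. Inserting a crossing of sign $\pm1$ changes the framed link only in a ball, and changes its Hopf invariant there by $\pm1$. Any two 4-braids are related by such insertions. So the classes for $j$ and $j'$ differ by $j-j'$ times a fixed generator of $\pi_3(S^2)$.
\end{proof}

\subsection{Cycles on the exceptional divisor}\label{sec:cycles}
Let $\pi:\tX\to X$ be a good resolution: the $E_i$ are smooth and $E$ has normal crossings. A neighborhood of $E$ retracts onto $E$, which defines $r$. Since the intersection form is nondegenerate, $r_*:H_1(M;\Z)\to H_1(E;\Z)$ is onto with finite kernel. The kernel is generated by the circle fibers over the $E_i$.

For the same reason $e(\can)$, the restriction of $c_1(\tX)$, is torsion. By \eqref{euler} the class $\kappa(\xi)$ is well defined and
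\begin{equation}\label{kappa}
\kappa(\xi)=\pm r_*c(\xi).
\end{equation}
With coefficients in $\Z$ or $\Z/2$ there is an exact sequence
\begin{equation}\label{exact}
0\to\textstyle\bigoplus_i H_1(E_i)\to H_1(E)\to H_1(\Gamma)\to0,
\end{equation}
and $\Halg(E)=\bigoplus_i\Halg(E_i)$. Further blow-ups do not change these groups.

We use two facts from \cite[\S11.3 and \S12.4]{BCR}. Regular maps between compact real algebraic varieties send algebraic homology classes to algebraic classes. A smooth closed curve in $E_i$, possibly disconnected, whose class lies in $\Halg(E_i)$ can be $C^\infty$-approximated by nonsingular real algebraic curves.

\begin{example}\label{special}
Let $C$ be the genus $h$ curve $y^2=x^{2h+1}-1$ and let $\zeta=e^{2\pi i/(2h+1)}$. The fixed set of the involution $(x,y)\mapsto(\zeta^{2j}\bar x,\bar y)$ is a real algebraic curve. It is the circle lying over the ray $\zeta^j[1,\infty]$. Any two of these $2h+1$ circles meet once, transversally, at infinity. The mod 2 intersection matrix of $2h$ of them is therefore invertible. Hence $\Halg(C)=H_1(C;\Z/2)$.
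\end{example}

\begin{example}\label{general}
Let $C$ be an elliptic curve that is not isogenous to its conjugate $\overline C$. This holds outside a countable union of real curves in the moduli space. Then $\Halg(C)=0$; compare \cite{Hu}.

Indeed, the real surface underlying $C$ has complexification $C\times\overline C$. The class of a real algebraic curve is dual to $w_1$ of a line bundle defined over $\R$. As $\operatorname{Hom}(C,\overline C)=0$, the complexification of this bundle has the form $L\boxtimes\overline L$, and the complexification determines the bundle. Its real points are thus the Hermitian forms on $L^{-1}$, and these form a trivial line bundle.
\end{example}

\section{The Euler class of a real algebraic open book}\label{sec:obs}

In this section $f=(f_1,f_2)$ is a real analytic germ satisfying the Milnor condition, and $\xi$ is the contact structure supported by its Milnor open book. We do not assume that $\xi$ is overtwisted. The kernel $K=\ker df$ is an oriented plane bundle on $X^*$.

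\begin{lemma}\label{kernel}
In $H^2(X^*;\Z)=H^2(M;\Z)$ we have $e(\xi)=\pm e(K)$.
\end{lemma}

\begin{proof}
Write $M$ as the union of the tube $T=\{|f|=\delta,\ \rho\le\varepsilon\}$ and the solid tori $S=\{|f|\le\delta,\ \rho=\varepsilon\}$. Up to homotopy, $\xi$ is tangent to the pages on $T$, where it equals $K$, and it contains the radial direction on $S$.

Take a generic section of $K$ over $T$ that is normal to the boundaries of the pages along $\partial T$. It extends over $S$ as a section of $K$ without zeros, because the fibers of $f$ are transverse to $M_\varepsilon$ there. It also extends as the radial section of $\xi$, which vanishes exactly along the binding. So the duals of the two Euler classes differ by the class of the oriented binding, which is zero.
\end{proof}

\begin{proposition}\label{necessary}
The reduction of $\kappa(\xi)$ modulo 2 lies in $\Halg(E)$.
\end{proposition}

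\begin{proof}
By the \L ojasiewicz inequality the smallest singular value of $df$ on $TX^*$ is bounded below by a power of $\rho$. Replacing $f$ by a Taylor polynomial of high order therefore changes $K$ only by a homotopy. So we may assume that $f$ is a polynomial.

\emph{A polar surface and its orientation.} Regard $X\setminus\{0\}$ as a nonsingular real algebraic 4-fold. Let $U$ be the Zariski open subset on which $df$ is onto; it contains $X^*$. For a real linear form $\ell$ on $\C^N$ consider the section $s=d\ell|_K$ of $K^*$. These sections span each fiber, so by Sard's theorem $s$ is transverse to zero for a generic $\ell$. Its zero set $Z$ is a nonsingular real algebraic surface in $U$. With the induced orientation, $Z\cap M_\varepsilon$ is dual to $\pm e(K)$.

This orientation of $Z$ is given by a regular 2-form. To see this, let $\Omega$ be the square of the standard K\"ahler form of $\C^N$. It is a regular 4-form that orients $U$. Dividing it by $df_1\wedge df_2$ gives a regular nowhere zero section of $\Lambda^2K^*$ that orients $K$, and hence $K^*$. The derivative of $s$ identifies the normal bundle of $Z$ with $K^*$, so this normal bundle is oriented by a regular section too. Dividing $\Omega$ by it gives a regular nowhere zero 2-form $\omega$ on $Z$ that defines the orientation.

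\emph{Half of its boundary.} Resolve the Zariski closure of $Z$ in the real algebraic variety $\tX$ and principalize $\rho$ \cite{Hi}. We get a nonsingular real algebraic surface $S$ and a proper regular map $\sigma:S\to\tX$ with the following properties. It restricts to an isomorphism over $Z$. The set $B=\sigma^{-1}(E)$ is a union of compact nonsingular irreducible real algebraic curves $B_j$ with normal crossings. The rational form $\omega$ has a well-defined order $n_j\in\Z$ along each $B_j$.

Triangulate the compact surface $S_\varepsilon=\{\rho\circ\pi\circ\sigma\le\varepsilon\}$ with $B$ as a subcomplex, and orient each triangle by $\omega$. The boundary of the resulting 2-chain is $Z\cap M_\varepsilon$ plus a chain in $B$. Near a general point of $B_j=\{x=0\}$ we have $\omega=x^{n_j}\cdot\text{unit}\cdot dx\wedge dy$. So an edge of $B_j$ has coefficient $0$ if $n_j$ is even and $\pm2$ if $n_j$ is odd.

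It follows that $Z\cap M_\varepsilon$ is homologous in $S_\varepsilon$ to $2z$, where $z$ is an integral cycle with
\[
z\equiv\sum_{n_j\text{ odd}}B_j\pmod 2 .
\]
As $H_1(E;\Z)$ is free, Lemma~\ref{kernel} gives $\kappa(\xi)=\pm\sigma_*[z]$. Each $B_j$ is irreducible, so $\sigma$ maps it into a single $E_i$. Hence $\sigma_*[B_j]\in\Halg(E_i)$.
\end{proof}

\section{Real algebraic Lutz twists}\label{sec:twist}

Let $a:X\to\C$ and $k:X\to\R$ be polynomials and put $W=a^{-1}(0)\cap X^*$. We consider two conditions.
\begin{enumerate}
\item[(T1)] The functions $g$ and $k$ have no zeros on $W$, and $(a,\rho,\theta)$ is a local diffeomorphism at each point of $W$. If $R_W$ is the vector field on $W$ with $R_W\rho=\rho$ and $R_W\theta=0$, then $R_W\log|g|$ and $R_W\log|k|$ are bounded.
\item[(T2)] There is a constant $C$ such that at each point of $X^*$ where $ga\neq0$ some tangent vector $R$ satisfies
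\[
R\rho=\rho,\qquad R\theta=0,\qquad |R|+\bigl|R\log|g|\bigr|+\bigl|R\log|a|\bigr|\le C .
\]
\end{enumerate}
Under (T1), $\Lambda=W\cap\{k>0\}\cap M_\varepsilon$ is a closed braid. The next proposition is proved in Appendix~\ref{appA}.

\begin{proposition}\label{twist}
Assume {\rm (T1)} and {\rm (T2)}. For integers $n_2\gg n_1\gg0$ the polynomial
\begin{equation}\label{F}
F=g\cdot\bigl(|a|^2-\rho^{2n_1}k+i\rho^{n_2}\im a\bigr)
\end{equation}
is conical. Its binding in $M_\varepsilon$ consists of the binding of $g$ and two closed braids $\Lambda_+$ and $\Lambda_-$, each isotopic to $\Lambda$ through closed braids.

There is a vector field $V$ adapted to the open book of $g$ that is positively transverse to the pages of $F$. It is tangent to $\Lambda_\pm$, and $V\theta=V\arg F=1$ near $\Lambda_\pm$. It is positively tangent to the binding of $F$ except on $\Lambda_-$, where it is negatively tangent.
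\end{proposition}

We say that $\Lambda$ \emph{contains a meridian} if some component bounds a disk that misses the other components, crosses the binding of $g$ once, and meets the pages of $g$ in its radii.

\begin{proposition}\label{lutz}
The contact structure supported by the open book of $F$ lies in the homotopy class $\xi_\Lambda$. It is overtwisted if $\Lambda$ contains a meridian.
\end{proposition}

\begin{proof}
Put $w=F/g$. Near $\Lambda_-$ the pair $(w,\theta)$ gives local coordinates and $\arg F=\theta+\arg w$. For a small $\delta>0$ let $\tau$ be a smooth nonincreasing function of $|w|$ with $\tau=\pi-|w|/\delta$ for $|w|\le\pi\delta/2$ and $\tau=0$ for $|w|\ge2\pi\delta$. Near $\Lambda_-$ replace $V$ by the smooth field
\[
V'=\cos\tau\cdot V+\frac{\sin\tau}{|w|}\,\partial_{\arg w}.
\]
Then $V'\arg F=\cos\tau+\sin\tau/|w|>0$, and $V'=-V$ on $\Lambda_-$. So $V'$ is adapted to the open book of $F$.

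The field $V'$ is a negative multiple of $V$ exactly on $\Lambda_-$. The induced framing is $w\mapsto iw/\delta$, which is homotopic to the identity. This proves the first claim.

Now let $\Delta$ be a disk as in the definition, bounded by a component $J$ of $\Lambda_-$ and oriented by increasing $\theta$. Its radial vector field is tangent to the pages of $g$. So it gives a section of $TM/V$ with one zero, of index $1$, at the center.

It also gives a section of $TM/V'$ with no further zeros. Indeed $V'\theta\ne0$ where $\cos\tau\neq0$, and where $\cos\tau=0$ the field $V'$ is tangent to a level of $|w|$, to which the radii are transverse.

As a binding component of $F$, the knot $J$ is the oriented boundary of $-\Delta$. It is therefore a transverse unknot with self-linking number $+1$. In a tight structure this number is at most $-1$ \cite{El2}.
\end{proof}

\section{Closed braids from real algebraic surfaces}\label{sec:sheets}

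\subsection{Sheets}
We choose the resolution so that the maximal ideal of $0$ becomes principal and $g\circ\pi$ has normal crossings. We then blow up each double point of $E$ once more. Now every simple cycle in $\Gamma$ has even length, and only consecutive curves of such a cycle meet. The double points of $(g\circ\pi)^{-1}(0)$ will be called \emph{special points}.

The map $\pi$ is the blow-up of an ideal $(h_0,\dots,h_l)$ whose zero set is $\{0\}$. Put $D=\sum|h_j|^2$. The coordinates of $\C^N$ and the functions $h_i\overline{h_j}/D$ embed $\tX$ as a nonsingular real algebraic set in a Euclidean space. Let $\A$ be the ring of real polynomial functions on it. An element of $\A$, multiplied by a high power of $D$, is a polynomial on $X$. Locally on $\tX$, both $\rho$ and $D$ are the squared modulus of a monomial in the equations of $E$, times a positive smooth function.

We approximate smooth functions as follows. Let $Y\subset\tX$ be a nonsingular real algebraic subset and let $q_j\in\A$ generate its ideal. Near $E$, a smooth function vanishing on $Y$ has the form $\sum\varphi_jq_j$ with $\varphi_j$ smooth. We replace the $\varphi_j$ by $C^\infty$-close elements of $\A$. We may keep their 2-jets at finitely many points. We call this \emph{approximation relative to $Y$}.

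Below, $(u,v)$ are holomorphic coordinates on $\tX$, and a \emph{unit} is a nowhere zero smooth function.

\begin{definition}
Let $a\in\A\otimes\C$ and $k\in\A$, and put $W=\{a=0\}$ and $\gamma=W\cap E$. Suppose that $a$ is a submersion along $\gamma$ and that $\gamma$ avoids the strict transform of $g^{-1}(0)$. The pair $(a,k)$ is a \emph{sheet} if each point of $\gamma$ is the origin of smooth coordinates $(x,y)$ on $W$ of one of the following kinds.
\begin{enumerate}
\item[(S1)] Locally $E=\{u=0\}$ and $g=u^m$. On $W$ we have $u=x\cdot\text{unit}$, so that $\theta\equiv\varphi\pmod\pi$ for a smooth function $\varphi$. We require $\varphi_y\neq0$. The function $k$ is either $x\cdot\text{unit}$ or $-x^2\cdot(\text{positive unit})$.
\item[(S2)] Locally $E=\{uv=0\}$ and $g=u^mv^n$. On $W$ we have $u=x\cdot\text{unit}$, $v=y\cdot\text{unit}$ and $k=xy\cdot\text{unit}$. The function $\varphi$ is $\varphi(0)+x^2-y^2$ up to terms of order three.
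\end{enumerate}
\end{definition}

At a point of $\gamma\cap E_i$ a sheet determines a real line in the normal line of $E_i$. Two sheets are \emph{disjoint} if these lines are different at every common point of their curves, for every $E_i$ through that point.

Orient the arcs of $\gamma$ by increasing $\varphi$. The arcs across which $k$ changes sign form an oriented cycle $\gamma^+$. The link $W\cap\{k>0\}\cap M_\varepsilon$ runs once along each of these arcs. Oriented by $\theta$, it is mapped by $r_*$ to $[\gamma^+]$. We call it the \emph{braid of the sheet}. The following lemma is proved in Appendix~\ref{appB}.

\begin{lemma}\label{combine}
Let $(a_j,k_j)$ be finitely many pairwise disjoint sheets. For large $b$,
\[
a=D^b\prod_ja_j,\qquad k=D^b\sum_jk_j\prod_{i\ne j}|a_i|^2
\]
are polynomials satisfying {\rm (T1)} and {\rm (T2)}. The associated closed braid is the union of the braids of the sheets.
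\end{lemma}

\subsection{Sheets over one exceptional curve}
Let $s$ be a nowhere zero normal vector field of $E_i$ along an oriented curve that avoids the special points. We call $s$ \emph{positive} if the limit of $\theta$ in the direction $s$ has positive derivative along the curve. Since $g$ vanishes along $E_i$, any $s$ becomes positive after we make it rotate fast enough.

\begin{lemma}\label{typeI}
Let $\gamma'\subset E_i$ be an oriented smooth closed curve, possibly disconnected, that avoids the special points and whose mod 2 class is algebraic. Let $s$ be a positive normal field along it. Then there is a sheet with $\gamma^+$ arbitrarily close to $\gamma'$, whose braid is isotopic through closed braids to the section $s/|s|$ of the circle bundle. The curve $\gamma\setminus\gamma^+$ is close to a parallel copy of $\gamma'$, and can be taken empty if $\gamma'$ bounds.
\end{lemma}

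\begin{proof}
Let $\gamma_0\subset E_i$ be a nonsingular real algebraic curve close to a disjoint parallel copy of $\gamma'$. If $\gamma'$ bounds, take $\gamma_0=\emptyset$ instead. Extend $s$ to a positive field along $\gamma_0$.

Choose a smooth function $a=a'+ia''$ on $\tX$ as follows.
\begin{itemize}
\item The function $a'$ vanishes on $E_i$. Along $\gamma_0\cup\gamma'$ its normal derivative is nonzero and has kernel $\R s$.
\item The restriction of $a''$ to $E_i$ has $\gamma_0\cup\gamma'$ as its regular zero set, and $da''(s)=0$ there. This is possible because $\gamma_0\cup\gamma'$ bounds mod 2.
\item The function $a$ has no zeros on the other components of $E$. This is possible because on each of them only finitely many nonzero values are prescribed.
\end{itemize}
Approximate $a'$ relative to $E_i$ and $a''$ relative to $\gamma_0$. The new surface $W$ meets $E$ in $\gamma_0$ and in a curve close to $\gamma'$. Its normal direction there is $C^\infty$-close to $s$. So $u=x\cdot\text{unit}$ and $\varphi_y\neq0$.

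Let $k'\in\A$ approximate, relative to $E_i$, a function that vanishes on $E_i$ and has positive derivative in the direction $s$. Let $k''$ be the sum of the squares of generators of the ideal of $E_i$, and let $q$ be the corresponding sum for $\gamma_0$. On $W$ we have $k'=x\cdot\text{unit}$ and $k''=x^2\cdot(\text{positive unit})$. The function $q$ is positive near $\gamma'$ and is divisible by $x^2$ near $\gamma_0$. Hence
\[
k=qk'-k''
\]
is $x\cdot\text{unit}$ near $\gamma'$ and $-x^2\cdot(\text{positive unit})$ near $\gamma_0$. So $(a,k)$ is a sheet. In the coordinates $(v,\arg u)$ its braid converges in $C^1$, as $\varepsilon\to0$, to a section close to $s/|s|$.
\end{proof}

\begin{example}\label{small}
We apply the lemma to small circles parametrized by $t\in\R/2\pi\Z$. Over a disk in $E_i$ without special points, take coordinates with $g=u^m$.
\begin{enumerate}
\item[(a)] The curve $v=v_0+\delta e^{it}$, $\arg u=t$ is a 1-braid in the class of the fiber.
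\item[(b)] Add to it the curve $v=v_0+\delta e^{it}+\delta'e^{ijt}$, $\arg u=t$, with $j\in\Z$ and $\delta'>0$ very small. We get two disjoint sheets whose braids form a 2-braid of exponent sum $2j$.
\item[(c)] The curve $v=v_0+\delta e^{it}$, $\arg u=2t$ is a 2-braid of exponent sum $1$.
\end{enumerate}
Placing (b) next to two copies of (a), or next to (c), we obtain 4-braids of every exponent sum. Finally, near a point of the strict transform of $g^{-1}(0)$ we have $g=u^mv$. There the curve $v=\delta e^{it}$, $\arg u=0$ is a meridian.
\end{example}

\subsection{Sheets along a cycle of the graph}
A sheet that passes through a double point of $E$ crosses it with two strands. This agrees with Proposition~\ref{necessary}.

\begin{lemma}\label{typeII}
For each oriented simple cycle in $\Gamma$ there is a sheet with $[\gamma^+]=2z$, where $z\in H_1(E;\Z)$ maps to the given cycle.
\end{lemma}

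\begin{proof}
Number the curves of the cycle $E_1,\dots,E_{2l}$ in order. Let $E'$ be the union of the odd ones and $E''$ the union of the even ones. Both are nonsingular. Let $p_i$ be the point $E_i\cap E_{i+1}$, with indices modulo $2l$.

\emph{A smooth model.} Near $p_i$ choose coordinates with $E_i=\{u=0\}$, $E_{i+1}=\{v=0\}$ and $g=u^mv^n$. For any angles $\alpha,\beta$ put
\[
U=u\,e^{i(|v|^2/m-\alpha)},\qquad U^*=v\,e^{-i(|u|^2/n+\beta)}.
\]
On the surface $\im U=\im U^*=0$ we have
\begin{equation}\label{saddle}
\theta\equiv m\alpha+n\beta+|u|^2-|v|^2\pmod\pi .
\end{equation}
This surface meets $E_i$ and $E_{i+1}$ in segments through $p_i$.

In each $E_i$ choose a circle $\gamma_i$ that bounds a disk, contains the segments at $p_{i-1}$ and $p_i$, and avoids the other special points. Orient \emph{both} of its arcs from $p_{i-1}$ to $p_i$. Their union over all $i$ is a cycle of class $2z$ as in the statement.

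Choose a smooth function $a=a'+ia''$ as follows.
\begin{itemize}
\item The function $a'$ vanishes on $E'$ and $a''$ vanishes on $E''$. Near each $p_i$ they equal $\pm\im U$ and $\pm\im U^*$, in the appropriate order.
\item On each $E_i$, the one that does not vanish identically has $\gamma_i$ as its regular zero set. This determines the signs at the points $p_i$.
\item The one that vanishes on $E_i$ has nonzero normal derivative along $\gamma_i$. Its kernel is spanned on each open arc by a positive normal field.
\item The function $a$ has no zeros on the remaining components of $E$.
\end{itemize}
The third condition holds near the ends of each arc by \eqref{saddle}. It can be met on the rest of the arc by letting the normal derivative rotate sufficiently many times.

\emph{Approximation.} Approximate $a'$ relative to $E'$ and $a''$ relative to $E''$, keeping the 2-jets of the coefficients at the points $p_i$. The new surface $W$ meets each $E_i$ in a circle close to $\gamma_i$, through the same two points. Away from these points it has the form (S1).

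Near $p_i$ use $x=\re U$ and $y=\re U^*$ as coordinates on $W$. Then $W\cap E_i=\{x=0\}$, so the generators of the ideal of $E_i$ are divisible by $x$ on $W$. On $W$ the function $\im U$ equals the approximation error up to sign. It is therefore $x$ times a smooth function vanishing to order three at $p_i$. The same holds for $\im U^*$ and $y$. Hence $u=x\cdot\text{unit}$, $v=y\cdot\text{unit}$, and \eqref{saddle} holds up to terms of order three, as required in (S2).

The restriction of $\varphi$ to each circle thus keeps its nondegenerate critical points at $p_{i-1}$ and $p_i$. It acquires no others, because the perturbation is $C^\infty$-small.

\emph{The function $k$.} The surface $W$ is oriented by $a$. Around $p_i$ the four arcs of $\gamma$ are alternately incoming and outgoing, so their left sides form two opposite quadrants. Hence near each point of $\gamma$ there is a local equation of $\gamma$ in $W$ that is positive on the left. Near $p_i$ it is $\pm\re U\re U^*$. Elsewhere we take a function vanishing on $E_i$.

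These functions are smooth combinations of products $q'q''$, where $q',q''\in\A$ vanish on $E'$ and $E''$ respectively. Patch them by a partition of unity and approximate the coefficients by elements of $\A$. Each product $q'q''$ is divisible on $W$ by the local equation of $\gamma$. So the resulting $k\in\A$ is still such an equation, and $\gamma^+=\gamma$.
\end{proof}

Any finite number of the sheets in Lemmas~\ref{typeI} and~\ref{typeII} can be chosen pairwise disjoint. We take the angles $\alpha$ to be different modulo $\pi$ at each double point, and likewise the angles $\beta$. Elsewhere the real normal lines trace curves in a circle bundle over $E_i$, and these curves are disjoint in general position. Disjointness survives a sufficiently close approximation.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Clearly (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{necessary}. Assume (iii) and put $c=c(\xi)$. By \eqref{kappa}, $r_*c$ reduces modulo 2 to an element of $\Halg(E)$.

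\emph{The free part of $c$.} By \eqref{exact} the image of $r_*c$ in $H_1(\Gamma;\Z)$ is even. So it is a sum of doubles of oriented simple cycles. Take a sheet from Lemma~\ref{typeII} for each of them, and subtract their classes, which are even, from $r_*c$. The remainder has the form $\sum c_i$ with $c_i\in H_1(E_i;\Z)$ and $c_i\bmod2\in\Halg(E_i)$. Represent each $c_i$ by an oriented embedded curve and apply Lemma~\ref{typeI}. We obtain disjoint sheets whose braids have total class congruent to $c$ modulo $\ker r_*$.

\emph{The torsion part of $c$.} Over small disjoint disks that miss the curves of these sheets, add a meridian as in Example~\ref{small}. Reserve one more disk, with solid torus $S$ above it. The group $\ker r_*$ is finite and is generated by the fibers, so each of its elements is a sum of fibers. After adding 1-braids as in Example~\ref{small}(a), we reach a closed braid $\Lambda_0$ disjoint from $S$ with
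\[
[\Lambda_0]+4[\text{core of }S]=c .
\]

\emph{The homotopy class.} By Lemma~\ref{writhe} and Example~\ref{small} there are disjoint sheets over the reserved disk whose braids form a 4-braid $\beta$ with $\xi_{\Lambda_0\cup\beta}$ equal to the homotopy class of $\xi$.

Apply Lemma~\ref{combine} to all the sheets chosen so far, and let $F$ be the polynomial \eqref{F}. By Propositions~\ref{twist} and~\ref{lutz}, $F$ is conical, and its open book supports an overtwisted structure homotopic to $\xi$. By Eliashberg's theorem \cite{El1} this structure is isotopic to $\xi$. By Lemma~\ref{conical} the open book is the Milnor open book of $f=\rho^bF$ for large $b$, and it is given by $f/|f|$. \qed

\begin{proof}[Proof of Corollary~\ref{cases}]
By \eqref{kappa}, every element of $H_1(E;\Z)$ is $\kappa(\xi)$ for some overtwisted $\xi$. Also, $\kappa(\xi)$ is even exactly when $e(\xi)$ is divisible by 4 modulo torsion.

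(a) Here $H_1(E;\Z)=0$.

(b) The group $\Halg(E)$ maps to zero in $H_1(\Gamma;\Z/2)$. So no structure whose $\kappa$ has odd image in $H_1(\Gamma;\Z)$ is real algebraic. If $b_1(M)=1$, then \eqref{exact} forces all $E_i$ to be rational, for any Milnor filling. Hence $\Halg(E)=0$.

(c) Plumb holomorphic disk bundles according to $\Gamma$, using the curves of Example~\ref{special} at the vertices of positive genus. By Grauert's criterion \cite{Gr} the zero sections contract to a normal singularity with link $M$. For this singularity $\Halg(E)=H_1(E;\Z/2)$.

(d) The exceptional curve is the plane cubic itself. For $\lambda=0$ it is isomorphic to $y^2=x^3-1$. Now use Examples~\ref{special} and~\ref{general}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{stable}]
By \cite[Theorem~1]{GG}, two open books have a common stabilization exactly when their plane fields have the same class $c$. Necessity follows from Proposition~\ref{necessary}. For sufficiency, apply Theorem~\ref{main} to the overtwisted structure homotopic to $\xi$.
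\end{proof}

\appendix

\section{Proof of Proposition~\ref{twist}}\label{appA}

Call a quantity \emph{moderate} if it is bounded by a negative power of $\rho$. A continuous semialgebraic function on a semialgebraic set closed in $X^*$ is moderate, because its maximum on $M_\varepsilon$ is a semialgebraic function of $\varepsilon$. We use this repeatedly. Note that $d\theta$ and the logarithmic derivatives of $|g|$ and $|k|$ are semialgebraic.

\subsection{A field adapted to $g$}
For some $c$ the restriction $g|_{M_\varepsilon}$ is a submersion on $\{|g|\le\rho^c\}$. There take the shortest vector tangent to $M_\varepsilon$ that $dg$ maps to $ig$, and add the positive unit tangent of the fiber of $g|_{M_\varepsilon}$. On $\{|g|\ge\rho^c/2\}$ take $\nabla\theta/|\nabla\theta|^2$, with the gradient computed in $M_\varepsilon$. Patching these gives an adapted field $V_0$ with $V_0\theta=1$, such that $|V_0|$ and $V_0\log|g|$ are moderate.

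\subsection{Coordinates on a tube}
Let $T=\{|a|\le\rho^{n_0}\}$. Any semialgebraic set that is closed in $X^*$ and misses $W$ also misses $T$ when $n_0$ is large. So by (T1) we may assume the following on $T$.
\begin{itemize}
\item The functions $g$ and $k$ have no zeros, and $(a,\rho,\theta)$ are local coordinates.
\item The derivatives $\rho\,\partial_\rho\log|g|$ and $\rho\,\partial_\rho\log|k|$ are bounded.
\end{itemize}
The derivatives of $\log|g|$ and $\log|k|$ with respect to $a$ are moderate on $T$. Increasing $n_0$, we may therefore also assume
\begin{equation}\label{slow}
|a|\cdot\bigl|\partial_a\log|g|\bigr|\le\rho,\qquad |a|\cdot\bigl|\partial_a\log|k|\bigr|\le\rho .
\end{equation}
The map $(a,\theta)$ makes $T\cap M_\varepsilon$ a finite covering of a solid torus. Write $T=T_+\sqcup T_-$ according to the sign of $k$.

Take $n_1>n_0$ and put
\[
z=z_1+iz_2=\frac{a}{\rho^{n_1}|k|^{1/2}},\qquad \eta=\frac{\rho^{n_2-n_1}}{|k|^{1/2}} .
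\]
By \eqref{slow}, $(z,\rho,\theta)$ are also local coordinates on $T$, and we use them from now on. The new field $\rho\,\partial_\rho$ differs from the old one by a vector of length $O(|a|)$ in the $a$-plane. So it still has bounded derivatives on $\log|g|$ and $\log|k|$. On $T_\pm$ we have
\[
F=g\,\rho^{2n_1}|k|\,\Psi,\qquad \Psi=|z|^2\mp1+i\eta z_2 .
\]

\subsection{The part $T_+$}
Here $\Psi$ has the two regular zeros $z=\pm1$, with opposite local degrees. They trace out $\Lambda_+\cup\Lambda_-$, and moving $z$ to $0$ gives the isotopies to $\Lambda$. Consider
\[
Y=\frac{-2z_1z_2^2\,\partial_{z_1}+z_2(1+z_1^2-z_2^2)\,\partial_{z_2}}{1+|z|^2},
\qquad \chi=\frac{-2z_2^2}{1+|z|^2}.
\]
A direct computation gives
\[
Y(|z|^2-1)=\chi\,(|z|^2-1),\qquad Yz_2=(\chi+1)z_2 .
\]
Since $|Y|=O(|z|)$, \eqref{slow} shows that $Y\log|g|$, $Y\log|k|$ and $Y\log\eta$ are $O(\rho)$.

For $Z=\partial_\theta$ or $Z=\rho\,\partial_\rho$ put
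\[
\widehat Z=Z+\lambda Y,\qquad \lambda=-\frac{Z\log\eta}{1+Y\log\eta}.
\]
Then $\widehat Z\log\eta=-\lambda$, and so $\widehat Z\Psi=\lambda\chi\Psi$. In particular $\widehat Z$ preserves $\arg\Psi$.

For $Z=\partial_\theta$ we get a field $V_1$ tangent to the links with $V_1\theta=V_1\arg F=1$. It is tangent to the curves $z=\pm1$, because $Y$ vanishes there. This proves (C1) on $T_+$.

For $Z=\rho\,\partial_\rho$ the coefficient $\lambda$ is bounded. So $\widehat Z$ has bounded derivative on $\log|F|$, and it proves (C2) on $T_+$.

\subsection{The rest of $X^*$}
Let $A$ be the complement in $X^*$ of $T_+\cap\{|a|<\rho^{n_0}/2\}$. For large $n_1$ the function $P=|a|^2-\rho^{2n_1}k$ is positive on $A$, so $1/P$ is moderate there. On $A$ we write
\[
F=gP\,(1+i\psi),\qquad \psi=\rho^{n_2}\im a/P .
\]
Both $\psi$ and $d\psi$ are $O(\rho^{n_2-c})$, with $c$ independent of $n_2$. Hence for large $n_2$ we have $V_0\arg F=1+o(1)$, and $V_0\log|F|$ is moderate. The zeros of $F$ on $A$ are those of $g$. They are regular and have the same orientation. This proves (C1) on $A$.

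At each point of $A\setminus T_+$ where $g\ne0$ there is a vector $R$ of moderate length with $R\rho=\rho$, $R\theta=0$ and $R\log|gP|$ bounded.
\begin{itemize}
\item On $T_-$ take $R=\rho\,\partial_\rho$, and use $P=\rho^{2n_1}|k|(|z|^2+1)$.
\item Outside $T$ take the vector given by (T2). There $\rho^{2n_1}k$ and its derivative along $R$ are $o(|a|^2)$ for large $n_1$.
\end{itemize}
These vectors do not depend on $n_2$. So $R\arg F$ vanishes to arbitrarily high order in $\rho$ as $n_2$ grows. The vector
\[
R-\frac{R\arg F}{V_0\arg F}\,V_0
\]
then satisfies (C2). Thus $F$ is conical. Finally, patching $V_1$ and $V_0$ over $A\cap T_+$ gives the field $V$. \qed

\section{Proof of Lemma~\ref{combine}}\label{appB}

Fix a Riemannian metric on $\tX$ and let $d$ be the distance to $E$. We write $A\lesssim B$ for $A=O(B)$ near $E$, and $A\asymp B$ if also $B\lesssim A$. Since $E$ is compact, it is enough to estimate near each of its points.

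The local monomial forms show that $\log\rho$ and $\log D$ have first derivatives $\lesssim1/d$ and second derivatives $\lesssim1/d^2$. The same holds for $\log g$ away from the strict transform of $g^{-1}(0)$. The length in $\C^N$ of a vector is bounded by a constant times its length in $\tX$.

\subsection{Along the sheets}
On $W_j=\{a_j=0\}$ we have $d\asymp|x|$ in case (S1), and $d\asymp\min(|x|,|y|)$ in case (S2).

In case (S1), $\rho=x^{2\mu}\cdot\text{unit}$ with $\mu>0$. The field $R_1=x(\varphi_y\partial_x-\varphi_x\partial_y)$ preserves $\theta$, and
\[
R_1\log\rho=2\mu\varphi_y+O(x).
\]

In case (S2), $\rho=x^{2\mu}y^{2\nu}\cdot\text{unit}$ with $\mu,\nu>0$. The field $R_1=xy(\varphi_y\partial_x-\varphi_x\partial_y)$ preserves $\theta$. With $t=(x^2+y^2)^{1/2}$ we have
\[
R_1\log\rho=-4(\nu x^2+\mu y^2)+O(t^3),\qquad |R_1|\lesssim|xy|\,t .
\]

In both cases $(\rho,\theta)$ is a local diffeomorphism on $W_j\setminus E$. The field $R_W=R_1/(R_1\log\rho)$ satisfies
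\begin{equation}\label{short}
|R_W|\lesssim d .
\end{equation}
So $R_W$ has bounded derivative on $\log|g|$ and $\log D$. It also has bounded derivative on $\log|k_j|$, since $k_j$ is a monomial times a unit on $W_j$.

Let $i\neq j$. Near a common point of the two curves, the values of $\arg u$ modulo $\pi$ on $W_i$ and on $W_j$ are bounded apart. Therefore
\begin{equation}\label{apart}
|a_i|\gtrsim d\quad\text{on }W_j .
\end{equation}
Thus the surfaces $W_j$ are disjoint in $X^*$, and $R_W\log|a_i|$ is bounded on $W_j$ by \eqref{short}. On $W_j$ we have $k=D^bk_j\prod_{i\ne j}|a_i|^2$. This proves (T1) and the last assertion of the lemma.

\subsection{Away from the sheets}
Let $p\in X^*$ with $g(p)a(p)\neq0$. Use holomorphic coordinates in which $g$ is a monomial, and let $\{u=0\}$ be the nearest branch of $E$. Let $R_0$ and $J$ generate the scalings and the rotations of $u$. Both have length $\asymp d$, and for some $m>0$
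\[
R_0g=mg,\qquad Jg=img,\qquad R_0\log\rho\asymp1,\qquad J\log\rho=o(1).
\]
Fix a small $\delta>0$. If $|a_j(p)|\ge\delta d$ for all $j$, then $R=R_0/(R_0\log\rho)$ satisfies (T2).

Suppose instead that $|a_j(p)|<\delta d$ for some $j$. Since $a_j$ is a submersion along its curve, there is a point $p'\in W_j$ at distance $\lesssim|a_j(p)|$ from $p$. By \eqref{apart}, $|a_i(p)|\gtrsim d$ for $i\ne j$ when $\delta$ is small.

Translate the vector $R_W(p')$ to $p$ in a chart and call the result $R'$. By \eqref{short} and the bounds on second derivatives,
\[
|R'|\lesssim d,\qquad |R'a_j|\lesssim|a_j|,\qquad |R'\theta|\lesssim|a_j|/d,\qquad R'\log\rho=1+O(\delta).
\]
The vector $R''=R'-(R'\theta/m)J$ preserves $\theta$. It still satisfies $|R''|\lesssim d$, $|R''a_j|\lesssim|a_j|$ and $R''\log\rho=1+O(\delta)$. Hence it has bounded derivative on $\log|g|$, on $\log D$ and on every $\log|a_i|$. So $R=R''/(R''\log\rho)$ satisfies (T2). \qed

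\end{document}
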